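\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Sumsets in Finite Vector Spaces and Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an abelian group of order $N$ has $2^{\tau N+o(N)}$ subsets of the form $A+A$. Here $\tau=\frac13+\frac1{3p}$ if $p$ is the least prime divisor of $N$ congruent to $2$ modulo $3$, and $\tau=\frac13$ if there is no such prime. For each fixed such $p$ we obtain an asymptotic formula and describe almost all sumsets. We also answer a question of Alon and Zamir on the number of sumsets in $\F_p^n$ for odd $p$. It is asymptotic to $\frac p2N2^{\tau N}$ when $p\equiv2\pmod 3$ and to $c_p\,p^{n(n+3)/2}2^{N/3}$ when $p\equiv1\pmod 3$, and it is $2^{N/3+\Theta(n^2)}$ when $p=3$.
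\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of finite order $N$, and let $\cS(G)=\{A+A : A\subseteq G\}$ be its family of \emph{sumsets}. Green and Ruzsa~\cite{GR04} proved that $|\cS(G)|=2^{N/3+o(N)}$ when $N$ is prime. Sargsyan~\cite{Sar} gave upper and lower bounds for general abelian groups, and sets $A+B$ with two large summands were counted in~\cite{AGU,SS}. For $G=\F_2^n$, improving the estimates in~\cite{Sar,CNRSZ}, Alon and Zamir~\cite{AZ} found the asymptotic formula $(N-1)2^{N/2}$ and showed that almost every sumset contains a hyperplane. They asked what happens in $\F_p^n$ for $p>2$.

The answer takes three forms, and only one of them resembles the binary case.

\begin{theorem}\label{thm:fields}
Fix an odd prime $p$, put $N=p^n$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] If $p\equiv2\pmod3$, then $|\cS(\F_p^n)|\sim\frac p2\,N\,2^{(p+1)N/(3p)}$.
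\item[(ii)] If $p\equiv1\pmod3$, then $|\cS(\F_p^n)|\sim c_p\,p^{n(n+3)/2}\,2^{N/3}$ for a constant $c_p>0$.
\item[(iii)] If $p=3$, then $|\cS(\F_3^n)|=2^{N/3+\Theta(n^2)}$.
\end{enumerate}
\end{theorem}

We also determine the exponential order of $|\cS(G)|$ in every abelian group. Say that $G$ has \emph{type $p$} if $p$ is the least prime divisor of $N$ with $p\equiv2\pmod3$. Put $\tau(G)=\frac13+\frac1{3p}$ in this case, and $\tau(G)=\frac13$ if $N$ has no such divisor.

\begin{theorem}\label{thm:exponent}
Uniformly over all abelian groups $G$ of order $N$,
\[
2^{\tau(G)N}\le|\cS(G)|\le2^{\tau(G)N+o(N)}.
\]
\end{theorem}

The known way to produce many sumsets is to add one point to a subset of a translate of a sum-free set. This suggests that the exponent should be the largest density of a sum-free set. That density equals $\tau(G)$ unless all prime divisors of $N$ are $1$ modulo $3$, when it is smaller~\cite{GR05}. In $\F_7^n$, for instance, it is $2/7$, whereas the exponent for sumsets is $1/3$.

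The asymptotic formulas come from descriptions of almost all sumsets. Let $G$ have type $p=3k+2$. A \emph{slab} is the preimage of $\{0,\dots,k\}$ under a nonconstant affine map $G\to\Z_p$. Let $\cH(G)$ be the family of subsets of $G$ that contain $P+P$ for some slab $P$. Write $p^r$ for the number of homomorphisms $G\to\Z_p$, and put $w(G)=2^r-1$ if $p=2$ and $w(G)=p(p^r-1)/2$ otherwise.

\begin{theorem}\label{thm:typeI}
Fix a prime $p\equiv2\pmod3$. For groups $G$ of type $p$ and order $N\to\infty$,
\[
|\cS(G)|\sim w(G)\,2^{\tau(G)N}\qquad\text{and}\qquad|\cS(G)\,\triangle\,\cH(G)|=o(|\cS(G)|).
\]
\end{theorem}

This contains Theorem~\ref{thm:fields}(i) and the two main theorems of~\cite{AZ}, and it covers every abelian group of even order. By letting $p$ grow slowly, one sees that the formula holds for all abelian groups whose orders lie in a certain set of density one.

For $p=3k+1$ the description is recursive. Given a nonconstant affine map $\ell:\F_p^n\to\F_p$, let $\cT_\ell$ consist of the sets that contain the hyperplanes $\ell=0,1,\dots,2k-1$ and meet the hyperplane $\ell=2k$ in a sumset. Nothing is required on the other $k$ hyperplanes. Let $\cT_n$ be the union of all $\cT_\ell$.

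\begin{theorem}\label{thm:recursive}
Fix a prime $p=3k+1$. Then $|\cS(\F_p^n)\,\triangle\,\cT_n|=O(2^{-\sqrt N})\,|\cS(\F_p^n)|$.
\end{theorem}

Thus a typical sumset carries a typical sumset of $\F_p^{n-1}$ on a hyperplane, and so on along a flag. The choice of this flag accounts for the factor $p^{n(n+3)/2}$.

Our upper bounds begin with the strategy of Green and Ruzsa~\cite{GR04,GR05}: approximate $A$ and the complement of $A+A$ by sets from a small family, then apply Kneser's theorem. When $\tau=1/3$, the extremal approximations lie at the boundary of the range where that theorem gives structure. For $p\equiv1\pmod3$ we use an integrality argument to find a small slice of the space to which Kemperman's theorem applies, and then spread its structure to the whole space. For $p=3$ we play two encodings of a sumset against each other and induct on the dimension.

\section{Notation}

We write $\tau=\tau(G)$, and $s_n=|\cS(\F_p^n)|$ when $p$ is understood. A \emph{root} of a sumset $S$ is a set $A$ with $A+A=S$. Translating a root by $t$ translates its sumset by $2t$.

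A \emph{linear form} is a homomorphism onto $\Z_p$, and an \emph{affine form} is a linear form plus a constant. Intervals $[a,b]$ are sets of residues. When a linear form $\ell$ is fixed, we put $G_i=\ell^{-1}(i)$ and $G_{[a,b]}=\ell^{-1}([a,b])$. The density of $X$ on $Y$ is $|X\cap Y|/|Y|$. The binary entropy function is denoted by $H$, so an $N$-set has at most $2^{H(x)N}$ subsets of size at most $xN$ when $x\le1/2$. Except in Theorem~\ref{thm:exponent}, asymptotic notation may depend on $p$.

A \emph{trio} is a triple $(X,Y,Z)$ of subsets of $G$ with $(X+Y)\cap Z=\emptyset$. Kneser's theorem (see~\cite{TV}) states that if $X,Y$ are nonempty and $K$ is the stabilizer of $X+Y$, then $|X+Y|\ge|X+K|+|Y+K|-|K|$. Hence, for a trio of nonempty sets, $K$ is a proper subgroup, $(X+K,Y+K,Z+K)$ is a trio, and
\begin{equation}\label{eq:kneser}
|X+K|+|Y+K|+|Z+K|\le N+|K|.
\end{equation}

We use two estimates for random sets throughout.

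\begin{lemma}\label{lem:random}
Let $B$ be a uniformly random subset of $P\subseteq G$.
\begin{enumerate}
\item[(a)] If $z=a+a'$ for at least $r$ ordered pairs $a,a'\in P$, then $\Pr[z\notin B+B]\le(3/4)^{r/2}$.
\item[(b)] Let $x_1,\dots,x_t$ be distinct and let $Q\subseteq\bigcap_i(x_i+P)$ be nonempty. The density of $\bigcup_i(x_i+B)$ on $Q$ is within $\theta$ of $1-2^{-t}$, except with probability at most $2\exp(-2\theta^2|Q|/t^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), there are at least $r/2$ disjoint sets $\{a,z-a\}\subseteq P$. For (b), the number of covered points depends on at most $t|Q|$ independent bits, and each bit changes it by at most $t$. Apply the bounded differences inequality.
\end{proof}

\section{Simple Bounds}

We first prove the lower bound in Theorem~\ref{thm:exponent}. The first two constructions below are the familiar ones from~\cite{GR04,CNRSZ,AZ}. The third is recursive.

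\begin{proposition}\label{prop:simple}
$|\cS(G)|\ge2^{\tau N}$.
\end{proposition}
\begin{proof}
Suppose that $G$ has type $p=3k+2$, and fix a linear form onto $\Z_p$ and a point $x\in G_{2k+1}$. For $B\subseteq G_{[0,k]}$ put $A=B\cup\{x\}$. Since $2x\in G_k$, we have
\begin{equation}\label{eq:first}
(A+A)\cap G_{[2k+1,3k+1]}=x+B.
\end{equation}
This gives $2^{(k+1)N/p}=2^{\tau N}$ distinct sumsets.

If $3\mid N$, use a linear form onto $\Z_3$ with $B\subseteq G_0$ and $x\in G_1$. Again $A+A$ determines $B$, giving $2^{N/3}$ sumsets.

In the remaining case every prime divisor of $N$ has the form $p=3k+1$ with $k\ge2$. Fix a linear form onto $\Z_p$ and a point $x\in G_{2k+1}$. For $B\subseteq G_{[0,k-1]}$ and $B'\subseteq G_k$ put $A=B\cup B'\cup\{x\}$. The sets $B+B$, $B+B'$, $x+B'$ and $\{2x\}$ all lie in $G_{[0,2k-1]}$. Therefore
\begin{equation}\label{eq:second}
(A+A)\cap G_{2k}=B'+B',\qquad(A+A)\cap G_{[2k+1,3k]}=x+B.
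\end{equation}
It follows that $|\cS(G)|\ge2^{(N-|G_0|)/3}|\cS(G_0)|$. The trivial group has two sumsets, so induction gives $|\cS(G)|\ge2^{N/3}$.
\end{proof}

The same constant appears in the following extremal problem.

\begin{lemma}\label{lem:extremal}
If $(C,C,F)$ is a trio, then $\min\{|C|,|F|\}\le\tau N$. If $G$ has a fixed type $p$ and $|C|,|F|\ge(\tau-o(1))N$, then $C$ is contained in a slab for large $N$.
\end{lemma}
\begin{proof}
We may assume that $C$ and $F$ are nonempty. Let $K$ be as in~\eqref{eq:kneser}, with index $m$, and suppose that $C$ and $F$ meet $a$ and $b$ cosets of $K$. Then $2a+b\le m+1$, so $\min\{a,b\}\le\lfloor(m+1)/3\rfloor$. This is at most $m/3$ unless $m\equiv2\pmod3$. In that case $m$ has a prime factor congruent to $2$ modulo $3$. So $G$ has a type $p\le m$, and $(m+1)/(3m)\le\tau$.

Under the second hypothesis, the same inequalities force $m=p=3k+2$ and $a=b=k+1$. The image $\bar C$ of $C$ in $G/K$ then has $|\bar C+\bar C|\le2k+1$. For $p=2$ it is a single point. For $p\ge5$ we have $|\bar C|\ge2$ and $|\bar C+\bar C|\le2|\bar C|-1\le p-2$, so Vosper's theorem (see~\cite{TV}) shows that $\bar C$ is an arithmetic progression.
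\end{proof}

\section{Lower Bound}

In this section we count $\cH(G)$ and $\cT_n$, and show that almost all of their members are sumsets.

\begin{proposition}\label{prop:H}
Let $G$ have a fixed type $p=3k+2$. Then $|\cH(G)|\sim w(G)2^{\tau N}$, and all but a $2^{-\Omega(N)}$ fraction of the members of $\cH(G)$ are sumsets.
\end{proposition}
\begin{proof}
For $p=2$ the sets $P+P$ are the subgroups of index two. For odd $p$ they are the sets $\ell^{-1}([0,2k])$ with $\ell$ an affine form. A progression in $\Z_p$ of length between $2$ and $p-2$ determines its difference up to sign, so each of these sets comes from exactly two forms. In both cases there are $w(G)=O(N)$ sets $P+P$, and each has $2^{\tau N}$ supersets. Two distinct sets $P+P$ have equal size and are unions of cosets of one subgroup of index at most $p^2$. They therefore have at most $2^{\tau N-N/p^2}$ common supersets, and inclusion--exclusion gives the count.

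For the second claim, translate so that $P=G_{[0,k]}$, and fix $x\in G_{2k+1}$. A uniformly random superset of $P+P$ has the form $(P+P)\cup(x+B)$ with $B$ uniform in $P$. By~\eqref{eq:first}, it has the root $B\cup\{x\}$ whenever $B+B=P+P$. Every element of $P+P$ has at least $N/p$ representations, so Lemma~\ref{lem:random}(a) applies.
\end{proof}

\begin{proposition}\label{prop:T}
Fix $p=3k+1$. Then
\[
|\cT_n|=(1-2^{-\Omega(N)})\,p(N-1)\,2^{kN/p}s_{n-1},
\]
and all but a $2^{-\Omega(N)}$ fraction of the members of $\cT_n$ are sumsets.
\end{proposition}
\begin{proof}
As $p$ is odd, the roots of the sumsets inside a given affine hyperplane are exactly the subsets of one parallel hyperplane. Hence $|\cT_\ell|=2^{kN/p}s_{n-1}$. Choose $S$ uniformly from $\cT_\ell$. By translation we may assume that $\ell$ is linear. The trace of $S$ on $R=G_{[2k+1,3k]}$ is uniformly random and independent of its trace on $G_{2k}$.

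Fix $x\in G_{2k+1}$. Write $S\cap R=x+B$, and let $B'\subseteq G_k$ be a root of $S\cap G_{2k}$, chosen as a function of that set alone. Since $s_{n-1}\ge2^{N/(3p)}$ and $H(1/100)<1/3$, we have $|B'|\ge N/(100p)$ with probability $1-2^{-\Omega(N)}$. In that case a given point of $G_{2k-1}$ is missed by $B+B'$ with probability $2^{-|B'|}$. Lemma~\ref{lem:random}(a) gives $B+B=G_{[0,2k-2]}$ with probability $1-2^{-\Omega(N)}$. So, by~\eqref{eq:second}, $B\cup B'\cup\{x\}$ is a root of $S$ with probability $1-2^{-\Omega(N)}$.

There are $p(N-1)$ affine forms, so it remains to show that $\Pr[S\in\cT_{\ell'}]\le2^{-\Omega(N)}$ for each $\ell'\ne\ell$. Let $J=\ell'^{-1}([0,2k-1])$. If $J$ meets $R$, it does so in at least $N/p^2$ points, all of which must belong to $S$. Otherwise the hyperplanes of $\ell'$ are parallel to those of $\ell$, and $J\subseteq G_{[0,2k]}$. If $G_{2k}\subseteq J$, the probability is at most $1/s_{n-1}$. The only other possibility is $J=G_{[0,2k-1]}$, which forces $\ell'=2k-1-\ell$. Then $S\cap G_{3k}$ must be a sumset. By Lemma~\ref{lem:random}(a), $s_{n-1}\le1+N3^{N/(2p)}$, so this too has probability $2^{-\Omega(N)}$.
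\end{proof}

\section{Structural Tools for the Upper Bound}

\subsection{Containers for a root and its missing sums}

The following lemma plays the role of the granularization in~\cite{GR04,GR05}. We derive it from Green's removal lemma~\cite{Green}, which states the following. For each $\delta>0$ there is $\gamma>0$ such that, if $x+y=z$ has at most $\gamma N^2$ solutions in $X\times Y\times Z$, then deleting at most $\delta N$ elements from each set leaves a trio.

\begin{lemma}\label{lem:containers}
Let $\delta>0$ and let $N$ be large in terms of $\delta$. There is a family of at most $2^{\delta N}$ trios $(C,C,F)$ such that every $A\subseteq G$ satisfies
\[
|A\setminus C|\le\delta N\qquad\text{and}\qquad|(G\setminus(A+A))\setminus F|\le\delta N
\]
for some member of the family.
\end{lemma}
\begin{proof}
Let $\gamma$ be small in terms of $\delta$, and put $q=N^{-1/3}$. Choose $R\subseteq A$ by retaining each element independently with probability $q$. An element with at least $\gamma N$ ordered representations in $A+A$ is missed by $R+R$ with probability at most $(1-q^2)^{\gamma N/2}$. So we can fix $R$ with $|R|\le2qN$ such that $R+R$ contains all these elements. Put $F_0=G\setminus(R+R)$, which contains $G\setminus(A+A)$, and define
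\[
d_Y(x)=|\{y\in Y:x+y\in F_0\}|.
\]
Then $\sum_{a\in A}d_A(a)\le\gamma N^2$.

A second sample and Chernoff's inequality give $R'\subseteq A$ with $|R'|\le2qN$ and $|d_{R'}(x)-q\,d_A(x)|\le\sqrt\gamma\,qN$ for all $x$. Define
\[
C_1=\{x:d_{R'}(x)\le2\sqrt\gamma\,qN\},\qquad C_0=\{x\in C_1:d_{C_1}(x)\le\gamma^{1/4}N\}.
\]
Every $x$ with $d_A(x)\le\sqrt\gamma N$ lies in $C_1$, so $|A\setminus C_1|\le\sqrt\gamma N$. Moreover
\[
\sum_{a\in A}d_{C_1}(a)=\sum_{x\in C_1}d_A(x)\le3\sqrt\gamma N^2,
\]
and hence $|A\setminus C_0|\le4\gamma^{1/4}N$. The equation $x+y=z$ has at most $\gamma^{1/4}N^2$ solutions in $C_0\times C_0\times F_0$. Apply the removal lemma with $\delta/3$, and let $C$ be the intersection of what remains of the two copies of $C_0$. The resulting trio has the required properties. It can be chosen as a function of $(R,R')$, for which there are $2^{o(N)}$ possibilities.
\end{proof}

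From now on, let $\delta=\delta(N)\ge N^{-1/2}$ tend to zero slowly enough for the lemma to apply. To each sumset $S$ we attach a root $A$ that is \emph{maximal under inclusion}, and a pair $(C,F)$ given by the lemma for $A$. We call this pair the \emph{container} of $S$. Once the container is known, either of the sets $A\cap C$ and $S\cap F$ determines $S$ up to $2^{H(\delta)N}$ choices. Thus each container serves at most
\begin{equation}\label{eq:count}
2^{\min\{|C|,|F|\}+H(\delta)N}
\end{equation}
sumsets.

Call a family \emph{negligible} if its size is $O(2^{\tau N-\sqrt N})$. By~\eqref{eq:count}, the sumsets with $\min\{|C|,|F|\}\le(\tau-2\delta-H(\delta))N$ form a negligible family. We discard them and assume that
\begin{equation}\label{eq:large}
|C|,|F|\ge(\tau-o(1))N.
\end{equation}

We will also use the following \emph{discarding rule}. Suppose that $|A\setminus P|=o(N)$, where $P$ comes from a family of $2^{o(N)}$ sets of size at most $\tau N+o(N)$. If a property fails for a random subset of $P$ with probability $2^{-\Omega(N)}$, then $A\cap P$ has that property for all sumsets outside a negligible family. This follows by counting the sets $A$ for which it fails. The same rule applies to $S\cap F$ as a subset of $F$, provided that $|F|\le\tau N+o(N)$.

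\subsection{Extremal trios for $p\equiv1\pmod3$}

Throughout this subsection $p=3k+1$, so $k\ge2$.

\begin{lemma}\label{lem:balanced}
Let $0<\eta<1/3$. If the three sets of a trio in $\F_p^d$ each have density at least $1/3-\eta$, then their densities sum to at most $1+3\eta$.
\end{lemma}
\begin{proof}
The index $m$ of the subgroup in~\eqref{eq:kneser} is $1$ modulo $3$. One of the three sets therefore meets at most $(m-1)/3$ cosets, which gives $1/m\le3\eta$. Now use~\eqref{eq:kneser} again.
\end{proof}

Fix a linear form $\lambda$, and consider the densities of a set on the hyperplanes $\lambda=a,a+1,\dots,a+k$, up to errors $o(1)$. We say that the set \emph{falls from $a$} if they are $1,\dots,1,\frac13$, and that it \emph{rises from $a$} if they are $\frac13,1,\dots,1$. In both cases we also require density $o(1)$ on all other hyperplanes. Such a set has total density $1/3+o(1)$, and it determines $a$.

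\begin{lemma}\label{lem:spread}
Let $(X,Y,Z)$ be a trio in $\F_p^d$, where $d\ge2$. Suppose that $Y$ and $Z$ have density at least $1/3-o(1)$ and that $X$ falls from $a$. Then, for some $b$, the set $Y$ falls from $b$ and $Z$ rises from $a+b+2k$.
\end{lemma}
\begin{proof}
We may assume that $a=0$. Let $\Omega=\lambda(Y)$, so that $|\Omega|\ge k+1$. The set $Z$ has density $o(1)$ on each hyperplane indexed by $\Omega+[0,k-1]$. Its size then forces $|\Omega+[0,k-1]|\le p-(k+1)=2k$.

Adding $\{0,1\}$ to a nonempty proper subset of $\Z_p$ increases its size by its number of maximal intervals. Since $k\ge2$, it follows that $\Omega=[b,b+k]$ for some $b$. Consequently $Z$ has density $o(1)$ on the hyperplanes outside $[b+2k,b+3k]$.

Consider the traces of $X,Y,Z$ on the hyperplanes $k$, $b+k$ and $b+2k$, respectively. They form a trio after translation. Each has density at least $1/3-o(1)$, since the other $k$ relevant hyperplanes hold density at most $1$ each. By Lemma~\ref{lem:balanced}, all three densities are $1/3+o(1)$. The remaining $k$ densities of $Y$, and those of $Z$, must then be $1-o(1)$.
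\end{proof}

We need the following special case of Kemperman's structure theorem~\cite{Kem}.

\begin{theorem}[Kemperman]\label{thm:kemperman}
Let $(X,Y,Z)$ be a trio in $\F_p^d$ that is maximal under inclusion and satisfies $|X|+|Y|+|Z|>p^d$. Suppose that none of its sets lies in an affine hyperplane. Then there are an affine form $\lambda$ and an integer $a$ with
\[
\lambda^{-1}([0,a-1])\subseteq X\subseteq\lambda^{-1}([0,a]).
\]
\end{theorem}

This can be read from~\cite[Theorem 4.5]{BDM}. In the language used there, $(X,Y,-Z)$ is a maximal nontrivial critical trio, and the last hypothesis excludes beats. The trio is therefore a pure or impure chord relative to a hyperplane, and each member of a chord has the stated form.

Our containers may fall short of the size hypothesis by $o(N)$. The next proof removes this loss on a slice. See Griesmer~\cite{Gri} for a general inverse theorem in this range.

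\begin{proposition}\label{prop:stability}
Let $(C,C,F)$ be a trio in $\F_p^n$ with $|C|,|F|\ge(1/3-o(1))N$. After translating $C$ by some $t$ and $F$ by $2t$, there is a linear form for which $C$ falls from $0$ and $F$ rises from $2k$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:balanced}, both sets have density within some $\eps=o(1)$ of $1/3$. Choose $d\to\infty$ so slowly that $d<n$ and $M=p^d$ satisfies $\eps M=o(1)$.

Parametrize a random $d$-dimensional affine subspace by a random affine injection. Any two of its points form a uniformly random pair of distinct points. Its intersection with a fixed set therefore has variance at most $M$. By Chebyshev's inequality, there is a subspace $U$ of dimension $d$ such that both $C$ and $F$ have density $1/3+o(1)$ on all but an $o(1)$ fraction of the cosets of $U$. Call these cosets \emph{good}.

Fix a complement $W$ of $U$. For $w\in W$ put $C^w=\{u\in U:w+u\in C\}$, and define $F^w$ in the same way. Every triple $(C^w,C^{w'},F^{w+w'})$ is a trio in $U$. Any slice of $C$ or $F$ occurs in such a trio together with two slices from good cosets. Lemma~\ref{lem:balanced} therefore shows that \emph{every} slice has density at most $1/3+o(1)$.

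The average size of $C^w$ is $M/3+o(1)$, and the same holds for $F^w$. Since $M\equiv1\pmod3$, there is $w_0$ with $|C^{w_0}|\ge(M+2)/3$. The average over $w$ of
\[
|C^{w_0}|+|C^w|+|F^{w_0+w}|
\]
is then at least $M+2/3-o(1)$, so one of these sums exceeds $M$. By the previous paragraph, all three sets in that trio have density $1/3+o(1)$. Extend it to a maximal trio. By Lemma~\ref{lem:balanced}, the densities are still $1/3+o(1)>1/p$, so Theorem~\ref{thm:kemperman} applies, necessarily with $a=k$. We conclude that $C^{w_0}$ falls with respect to some linear form $\lambda$ on $U$.

Apply Lemma~\ref{lem:spread} to the trios $(C^{w_0},C^w,F^{w_0+w})$. For almost all $w$, it shows that $C^w$ falls from some $b(w)$ and $F^w$ rises from some $b'(w)+2k$. Define $b$ and $b'$ arbitrarily elsewhere. A second application gives $b(w)+b(w')=b'(w+w')$ for almost all pairs $(w,w')$.

We finish with the usual Fourier analysis of the linearity test~\cite{BLR}. Put $f=e^{2\pi ib/p}$ and $g=e^{2\pi ib'/p}$. By Parseval's identity,
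\[
1-o(1)\le\Big|\sum_\xi\widehat f(\xi)^2\,\overline{\widehat g(\xi)}\Big|\le\max_\xi|\widehat f(\xi)|.
\]
Hence $b$ agrees at almost all points with an affine function $\beta$ on $W$. The set $C$ thus falls from $0$ along the affine form $w+u\mapsto\lambda(u)-\beta(w)$. Translate to make this form linear, and apply Lemma~\ref{lem:spread} to $(C,C,F)$.
\end{proof}

\section{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
The lower bound is Proposition~\ref{prop:simple}. For the upper bound, sum~\eqref{eq:count} over all containers and use Lemma~\ref{lem:extremal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeI}]
By~\eqref{eq:large} and Lemma~\ref{lem:extremal}, we may assume that $C$ lies in a slab $P$. Then $|A\setminus P|=o(N)$ and $|P|=\tau N$. Every element of $P+P$ has at least $N/p$ representations. By Lemma~\ref{lem:random}(a) and the discarding rule, $S\supseteq P+P$ outside a negligible family. So $\cS(G)\setminus\cH(G)$ is negligible, and Proposition~\ref{prop:H} completes the proof.
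\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursive}]
In view of Proposition~\ref{prop:T}, it suffices to show that $\cS(\F_p^n)\setminus\cT_n$ is negligible. The family $\cT_n$ is translation invariant. By Proposition~\ref{prop:stability}, we may therefore assume that $C$ falls from $0$ and $F$ rises from $2k$ for a linear form $\ell$.

For distinct $x,x'\in G$ put $Q(x,x')=(x+C)\cap(x'+C)\cap F$. Each point of $G_{[0,2k-1]}$ has at least $(1/3-o(1))N/p$ representations in $C+C$. By Lemma~\ref{lem:random} and the discarding rule, applied to both $A\cap C$ and $S\cap F$, we may assume the following.
\begin{enumerate}
\item[(a)] $S\supseteq G_{[0,2k-1]}$.
\item[(b)] $S$ has density at least $0.4$ on $G_t$ for every $t\in[2k+1,3k]$.
\item[(c)] Whenever $|Q(x,x')|\ge N/(4p)$, the set $(x+A)\cup(x'+A)$ has density at least $0.7$ on $Q(x,x')$, while $S$ has density at most $0.6$ on it.
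\end{enumerate}
Since $x+A\subseteq S$ for $x\in A$, condition (c) implies
\begin{equation}\label{eq:overlap}
|Q(x,x')|<N/(4p)\qquad\text{for all distinct }x,x'\in A.
\end{equation}

If $\ell(x)=j$, then $x+C$ almost fills the hyperplanes $G_j,\dots,G_{j+k-1}$ and fills about a third of $G_{j+k}$. For $j\in[k+1,2k]$ it almost fills $G_{2k}$, and for $j\in[2k+1,3k]$ it almost fills $G_{3k}$. By~\eqref{eq:overlap}, $A$ has at most one point $x_1$ in $G_{[k+1,2k]}$ and at most one point $x_2$ in $G_{[2k+1,3k]}$. Let $A'=A\cap G_{[0,k]}$ be the rest of $A$.

We claim that $x_1$ does not exist. Suppose it does, and put $t=\ell(x_1)+k\in[2k+1,3k]$. The set $A'+A'$ misses $G_t$. The set $x_1+A'$ has density at most $1/3+o(1)$ on $G_t$, and sums of $x_1$ and $x_2$ contribute at most three points. By (b), the point $x_2$ exists and $x_2+A'$ meets $G_t$. Both $t$ and $\ell(x_2)$ lie in $[2k+1,3k]$, so this forces $t-\ell(x_2)\in[0,k-1]$. Hence $x_2+C$ almost fills $G_t$, as does $F$. This gives $|Q(x_1,x_2)|\ge(1/3-o(1))N/p$, contrary to~\eqref{eq:overlap}.

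Finally, neither $x_2+A'$ nor $\{2x_2\}$ meets $G_{2k}$. Therefore $S\cap G_{2k}=(A\cap G_k)+(A\cap G_k)$ is a sumset. Together with (a), this shows that $S\in\cT_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}(i) and (ii)]
Part (i) is a case of Theorem~\ref{thm:typeI}. For part (ii), Theorem~\ref{thm:recursive} and Proposition~\ref{prop:T} give
\[
s_n=\big(1+O(2^{-\sqrt N})\big)\,p(p^n-1)\,2^{(p^n-p^{n-1})/3}\,s_{n-1}.
\]
Thus consecutive terms of the positive sequence $s_n/(p^{n(n+3)/2}2^{p^n/3})$ have ratio $1+O(p^{-n})$. The sequence converges to a positive limit $c_p$.
\end{proof}

\section{Sumsets in Characteristic Three}

We now prove Theorem~\ref{thm:fields}(iii). Put $d=n-1$, $K=\F_3^d$ and $M=3^d=N/3$. To sets $B,X\subseteq K$ associate the \emph{pattern}
\[
(T,D)=\big(B\cup(X+X),\ K\setminus(B+X)\big),
\]
and let $q_d$ be the number of distinct patterns.

To relate patterns to sumsets, identify $K$ with $G_0$ in $G=\F_3^n$, and fix $y\in G_2$. The sumset $S$ of $B\cup(X-y)\cup\{y\}$ satisfies
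\begin{equation}\label{eq:pattern}
S\cap G_2=y+T,\qquad S\cap G_1=-y+\big((K\setminus D)\cup\{0\}\big).
\end{equation}
So $S$ determines the pattern, apart from whether $0\in D$. Hence $q_d\le2s_{d+1}$.

\subsection{The lower bound}

Let $V\le K$ have dimension $\lfloor d/2\rfloor$. Choose $X\subseteq V$ and $B'\subseteq K\setminus V$ uniformly and independently, and put $B=B'\cup\{0\}$. With probability $1-o(1)$ we have $|X|\ge|V|/3$, $X+X=V$, and $V\setminus X$ spans $V$. Given such an $X$, we have $B'+X=K\setminus V$ except with probability at most $M2^{-|V|/3}$.

When all of this holds, the pattern is $(V\cup B',V\setminus X)$, which determines $V$, $X$ and $B'$. There are at least $3^{\lfloor d^2/4\rfloor}$ choices of $V$, so
\[
s_n\ge q_d/2\ge3^{n^2/4-O(n)}\,2^{N/3}.
\]

\subsection{Counting patterns}

The next proof uses greedy fingerprints in the spirit of Kleitman and Winston~\cite{KW}. It also uses Ruzsa's theorem~\cite{Ruz}, in this form: there is an absolute constant $L$ such that, if $X\subseteq\F_3^d$ and $|X+X|\le100|X|$, then the affine span of $X$ has size at most $L|X|$.

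\begin{lemma}\label{lem:patterns}
The number of patterns that arise with $|X|<M/L$ is at most
\[
2^{M+O(d^2)}+2^{O(d)}\sum_{i=0}^{d-1}3^{i(d-i)}\,2^{M-3^i}q_i.
\]
\end{lemma}
\begin{proof}
Put $\eps=1/1600$ and $t=\lceil2d/\eps^2\rceil$. The set $K$ has at most $2^{2ds}$ subsets of size at most $s$. Thus the sets $X$ with $|X|<t$ give at most $2^{M+O(d^2)}$ patterns. Assume that $j=|X|\ge t$, and put $m=|X+X|$.

We build two fingerprints. Start with any $t$-element set $X'\subseteq X$, and add an element $a\in X$ as long as one satisfies $|(a+X')\setminus(X'+X')|>\eps|X'|$. Next start with $D'=\emptyset$, and add an element $z\in D$ as long as one satisfies $|(z-X')\setminus(D'-X')|>\eps|X'|$. At the end put
\[
P=X'+X',\qquad E=D'-X',\qquad e=|E|.
\]
Each step enlarges the relevant sum or difference set by more than $\eps t$. Hence $|X'|\le t+m/(\eps t)$ and $|D'|\le e/(\eps t)$. Fix $j,m,e$, at a cost of a factor $2^{O(d)}$. The number of choices for $(X',D')$ is then at most
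\begin{equation}\label{eq:fingerprints}
2^{O(d^2)+\eps(m+e)}.
\end{equation}

The fingerprints determine the sets
\[
\bar X=\{a:|(a+X')\setminus P|\le\eps|X'|\}\supseteq X,\qquad
\bar D=\{z:|(z-X')\setminus E|\le\eps|X'|\}\supseteq D.
\]
Double counting gives $|\bar X|\le(1+2\eps)|P|$ and $|\bar D|\le(1+2\eps)e$. Also $|P|\le m$, and $B\cap E=\emptyset$ by the definition of $D$. We now count the patterns with given fingerprints.

\medskip\noindent\emph{Case 1: $j\le m/100$.}
There are at most $2^{2mH(1/200)}\le2^{m/10}$ choices for $X\subseteq\bar X$. Given $X$, we can specify the pattern by choosing $B$, in at most $2^{M-e}$ ways. Alternatively we can choose $T\supseteq X+X$ and $D\subseteq\bar D$, in at most $2^{M-m+2e}$ ways. Averaging the exponents with weights $3/4$ and $1/4$ shows that the smaller bound is at most $2^{M-(m+e)/4}$. Together with~\eqref{eq:fingerprints}, this case contributes $2^{M+O(d^2)}$ patterns.

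\medskip
In the remaining cases $j>m/100$. Let $x_0+V$ be the affine span of $X$. By Ruzsa's theorem, $V$ is a proper subspace of $K$. Note that $X+X\subseteq2x_0+V$. Since $3x_0=0$, a translate $z-X$ lies in $2x_0+V$ if $z\in V$, and is disjoint from it otherwise.

\medskip\noindent\emph{Case 2: $j>m/100$ and $D\not\subseteq V$.}
Fix $x_0+V$ and a point $z\in D\setminus V$, in $2^{O(d^2)}$ ways. Put $e_0=|E\cap(2x_0+V)|$. The set $B$ avoids $E\cup(z-X)$, which has at least $\max\{e,e_0+j\}$ elements. Choosing $X$ and then $B$ bounds the number of patterns by $2^{M+\alpha}$, where
\[
\alpha=|P|+2\eps m-\max\{e,e_0+j\}.
\]
On the other hand, $T$ contains $P$ and avoids the $e-e_0$ points of $E$ outside $2x_0+V$. Choosing $T$ and $D$ directly gives the bound $2^{M+\beta}$, where
\[
\beta=-|P|+e_0+2\eps e.
\]
If $e\ge3m$, then $\alpha\le-e/2\le-\eps(m+e)$. If $e<3m$, then $j>m/100\ge4\eps(m+e)$, and so
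\[
\min\{\alpha,\beta\}\le\frac{\alpha+\beta}2\le-\frac j2+\eps(m+e)\le-\eps(m+e).
\]
By~\eqref{eq:fingerprints}, this case also contributes $2^{M+O(d^2)}$ patterns.

\medskip\noindent\emph{Case 3: $j>m/100$ and $D\subseteq V$.}
Here we do not use the fingerprints. Let $i=\dim V<d$. There are at most $3^{i(d-i)+O(d)}$ choices of $x_0$ and $V$. The pair $((T-2x_0)\cap V,D)$ is the pattern in $V$ of the sets $(B-2x_0)\cap V$ and $X-x_0$, so it has at most $q_i$ possible values. The rest of $T$ can be chosen in at most $2^{M-3^i}$ ways. This gives the sum in the statement.
\end{proof}

\subsection{Reduction to patterns}

\begin{lemma}\label{lem:three}
Fix $\eta>0$. Apart from at most $N^{O_\eta(1)}2^{N/3}$ sumsets in $\F_3^n$, the chosen root has all but at most $\eta N$ of its elements in an affine hyperplane.
\end{lemma}
\begin{proof}
Let $(C,F)$ satisfy~\eqref{eq:large}, and let $\gamma$ and $\phi$ be the densities of $C$ and $F$. Expand the identity $\sum_{x,y}1_C(x)1_C(y)1_F(x+y)=0$ in characters. By Cauchy--Schwarz, some nontrivial character $\chi$ satisfies
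\[
|\widehat{1_C}(\chi)|\ge\frac{\gamma^2\phi}{\sqrt{\gamma(1-\gamma)\phi(1-\phi)}}\ge\Big(\frac12-o(1)\Big)\gamma.
\]
Translate and label the corresponding hyperplanes so that the parts $C_i=C\cap G_i$ have densities $c_0\ge c_1\ge c_2$. Their sum is $\sigma=3\gamma\ge1-o(1)$. Since $9|\widehat{1_C}(\chi)|^2=\frac32\sum c_i^2-\frac12\sigma^2$, we get $\sum c_i^2\ge\sigma^2/2-o(1)$. In particular $c_0\ge\sigma/2-o(1)$.

Suppose that $c_0<0.51$. The inequality $\sum c_i^2\le c_0^2+c_1(\sigma-c_0)$ then gives $c_1\ge0.45$. Two sets of density at least $0.45$ in a vector space over $\F_3$ have a sumset of density greater than $3/4$. Indeed, if the stabilizer of their sumset has index at most $3$, the sumset is the whole space, and otherwise Kneser's theorem gives density at least $0.9-1/9$. Applying this to $C_0+C_0$, $C_0+C_1$ and $C_1+C_1$ yields $|F|<N/4$, a contradiction.

So $c_0\ge0.51$ and $C_0+C_0=G_0$. If $C_2$ were nonempty, then $C_1$ would be too, and $F$ would have density at most $0.49$ on both $G_1$ and $G_2$. This is impossible, so $C_2=\emptyset$. If $c_1<\eta$, the root has the required form.

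Assume that $c_1\ge\eta$. The size of $F$ gives
\[
|C_0+C_1|+|C_1+C_1|\le M+o(N)\le|C_0|+|C_1|+o(N).
\]
Thus $|C_1+C_1|=|C_1|+o(N)$, $|C_0+C_1|=|C_0|+o(N)$ and $|C|=M+o(N)$. By Kneser's theorem, $C_1$ fills a $1-o(1)$ fraction of a single coset of a subspace $V\le G_0$, and lies in that coset. It follows that $|C_0+V|=|C_0|+o(N)$.

The index of $V$ is bounded in terms of $\eta$. Hence $P=C+V$ has size exactly $M$, and there are $N^{O_\eta(1)}$ possibilities for $P$. Moreover
\[
|P+P|=M+|C_0+V|+|V|=2M,
\]
and each element of $P+P$ has at least $|V|$ representations. By the discarding rule we may assume that $S\supseteq P+P$. This leaves $2^M$ choices of $S$ for each $P$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fields}(iii)]
Let $\eta<1/(3L)$ be a sufficiently small absolute constant, and consider the sumsets whose root has the form in Lemma~\ref{lem:three}. At a cost of a factor $N^{O(1)}$ we may fix the linear form and the translation, and write
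\[
A=B\cup X\cup Y,\qquad B\subseteq G_0,\quad X\subseteq G_1,\quad Y\subseteq G_2,
\]
with $|Y|\le|X|$ and $|X|+|Y|\le\eta N$. There are at most $2^{H(\eta)N}$ choices for $(X,Y)$. As $\eta$ is small, we can discard any property of $B$ whose probability is at most $2^{-cN}$ for an absolute constant $c>0$. In particular we assume that $B+B=G_0$. The case $|X|\le1$ gives at most $N^{O(1)}2^M$ sumsets.

Suppose that $|X|\ge8$ and $|Y|\ne1$. By Lemma~\ref{lem:random}(b) we may assume that $S$ misses at most $2^{-7}M$ points of $G_1$. We may also assume that either $S$ misses at most $0.3M$ points of $G_2$, or $Y=\emptyset$ and $S\cap G_2=X+X$. Since $H(2^{-7})+H(0.3)<0.95$, these sumsets form a negligible family.

Suppose that $2\le|X|\le7$ and $|Y|\ne1$. Put $\Delta=((X-X)\cup(Y-Y))\setminus\{0\}$. If some $z\in G_0\setminus B$ had $z+\Delta\subseteq B$, then adding $z$ to $A$ would not change $A+A$. This would contradict the maximality of the root. The set $\Delta\cup\{0\}$ has bounded size, so it has $\Omega(N)$ disjoint translates in $G_0$. A random $B$ therefore has no such $z$ with probability only $2^{-\Omega(N)}$. There are $N^{O(1)}$ choices for $(X,Y)$, so this family is negligible as well.

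The remaining case is $Y=\{y\}$. By~\eqref{eq:pattern}, $S$ is determined by $y$ and the pattern of $B$ and $X+y$, and $|X|\le\eta N<M/L$. Lemma~\ref{lem:patterns} and the inequality $q_i\le2s_{i+1}$ now give
\[
s_n\le2^{M+O(n^2)}+2^{O(n)}\sum_{r=1}^{n-1}3^{(r-1)(n-r)}\,2^{M-3^{r-1}}s_r.
\]
Put $u_n=\log_2s_n-3^{n-1}$. For an absolute constant $c$ and all large $n$, we obtain
\[
u_n\le\max\Big\{cn^2,\ \max_{1\le r<n}\big(u_r+cn(n-r)\big)\Big\}.
\]
Since $n(n-r)\le n^2-r^2$, induction gives $u_n=O(n^2)$.
\end{proof}

\section{Concluding Remarks and Open Problems}

Theorem~\ref{thm:fields}(iii) determines only the order of the second term in the exponent. Its leading constant, and an asymptotic formula for $\F_3^n$, remain open. The constant $c_p$ in part (ii) is obtained as a rapidly converging limit, and we do not have a closed form for it.

For the groups not covered by Theorems~\ref{thm:fields} and~\ref{thm:typeI}, we have proved only the exponent. It seems plausible that
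\[
|\cS(G)|\le2^{\tau(G)N+O(\log^2N)}
\]
for every finite abelian group. Parts (ii) and (iii) of Theorem~\ref{thm:fields} show that such an error term could not be improved. A proof would have to handle large cyclic quotients together with the nested structures found here.

\end{document}
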